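\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\li}{\mathrm{Lie}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Biext}{\mathrm{Biext}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\MHS}{\mathcal{MHS}}
\newcommand{\MR}{\mathcal{MR}_{\ZZ}}
\newcommand{\ok}{\overline k}
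\newcommand{\gal}{\mathrm{Gal}(\ok/k)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bilinear morphisms between 1-motives]
{Bilinear morphisms between 1-motives: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertolin proved that the biextensions of two complex 1-motives by a third one
are classified by the bilinear morphisms of their Hodge realizations, and that
the same holds up to isogeny for mixed realizations over a field embeddable in
$\CC$. We give a short proof of both statements, based on one explicit formula
and on classical facts about semi-abelian varieties. It needs no homological
algebra of biextensions, no $\natural$-structures and no theorem on absolute
Hodge cycles.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic 0. A \textbf{1-motive}
$M=[X\stackrel{u}{\rightarrow}G]$ over $k$ is given by
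\begin{itemize}
\item a group scheme $X$ which becomes isomorphic to some $\ZZ^r$ over $\ok$,
\item a semi-abelian variety $G$, with maximal torus $\iota:Y(1)\rightarrow G$
and abelian quotient $\pi:G\rightarrow A$,
\item a homomorphism $u:X\rightarrow G$.
\end{itemize}
For $k=\CC$, Deligne shows in~\cite{D} (10.1.3) that the morphisms between
1-motives are the morphisms between their Hodge realizations $\T_\h(M)$. Our
subject is the bilinear version of this fact.

The pairings attached to biextensions appear in~\cite{SGA7} Expos\'e VIII.
In~\cite{D} (10.2.3) Deligne identifies the biextensions of two complex
1-motives by $\GG_m$ with the pairings of their Hodge realizations into
$\ZZ(1)$. In~\cite{B1} Bertolin replaces $\GG_m$ by an arbitrary 1-motive, by
means of the following notion.

\begin{defn}\label{def}
Let $M_i=[X_i\stackrel{u_i}{\rightarrow}G_i]$ (for $i=1,2,3$) be 1-motives.
A \textbf{biextension $(\B,\Psi_1,\Psi_2,\lambda)$ of $(M_1,M_2)$ by $M_3$} is
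given by
\begin{enumerate}
\item a biextension $\B$ of $(G_1,G_2)$ by $G_3$;
\item biadditive morphisms $\Psi_1:X_1\times G_2\rightarrow\B$ and
$\Psi_2:G_1\times X_2\rightarrow\B$ lifting $(u_1,id)$ and $(id,u_2)$;
\item a homomorphism $\lambda:X_1\otimes X_2\rightarrow X_3$ such that
\begin{equation}\label{compat}
\Psi_1(x_1,u_2x_2)-\Psi_2(u_1x_1,x_2)=u_3\lambda(x_1,x_2).
\end{equation}
\end{enumerate}
Their isomorphism classes form the group $\Biext^1(M_1,M_2;M_3)$, also written
$\Hom(M_1,M_2;M_3)$.
\end{defn}

In~\cite{B1} Definition 1.1.1 the last condition is expressed in words: the
trivializations ``coincide'' over $X_1\times X_2$ and are ``compatible'' with
$u_3\circ\lambda$. Equation~(\ref{compat}) is the form in which it is used there,
in the proof of Lemma 4.1.2. One cannot ask in addition for the left-hand side to
vanish. If one did, the identity of $M=[\ZZ\rightarrow\GG_m]$, $1\mapsto2$, would
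not come from a biextension of $(M,[\ZZ\rightarrow0])$ by $M$.

We prove the main result of~\cite{B1} in both of its forms, which are Theorems
4.1.3 and 4.5.1 there and Theorems~\ref{hodge} and~\ref{real} here:
\begin{itemize}
\item if $k=\CC$, in the category of mixed Hodge structures over $\ZZ$,
\[\Biext^1(M_1,M_2;M_3)\cong
\Hom_{\MHS}\big(\T_\h(M_1)\otimes\T_\h(M_2),\T_\h(M_3)\big);\]
\item if $k$ is embeddable in $\CC$, in the category of mixed realizations,
\[\Biext^1(M_1,M_2;M_3)\otimes\QQ\cong
\Hom_{\MR(k)}\big(\T(M_1)\otimes\T(M_2),\T(M_3)\big).\]
\end{itemize}

The only earlier proof known to us is that of~\cite{B1}. The later
papers~\cite{B3} and~\cite{BM} compare biextensions with morphisms of the derived
category and of Voevodsky's category. We keep the plan of Deligne and Bertolin:
uniformize, subtract two bilinear maps, and algebraize by G.A.G.A. Neither
Deligne's theorem for $\GG_m$ nor any result of~\cite{B1} is assumed. The
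simplifications are the following.
\begin{itemize}
\item The proof in~\cite{B1} rests on a separate paper, \cite{B2}, for the
structure of biextensions of semi-abelian schemes. We prove the case of a field
in half a page, starting from the remark that such a biextension is determined
by its torsor.
\item In~\cite{B1} analytic biextensions are computed through
quasi-isomorphisms, five vanishing statements and six long exact sequences. We
write down the invariant~(\ref{Phi}) and its inverse.
\item For mixed realizations, \cite{B1} lifts the biextension to the three
universal vectorial extensions, constructs a $\natural$-structure, computes its
curvature and applies Brylinski's theorem on absolute Hodge cycles~\cite{Br}.
We check directly that~(\ref{Phi}) does not depend on the embedding of the field
in $\CC$. This also gives an integral statement.
\end{itemize}
In the last section we deduce the case of more than two arguments.

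\section*{Notation}

Let $\B$ be a biextension of $(G_1,G_2)$ by $G_3$ in the sense of~\cite{SGA7}
Expos\'e VII 2.1. It is a $G_3$-torsor over $G_1\times G_2$ with two compatible
partial group laws $+_1$ and $+_2$, where $+_i$ lifts the addition of $G_i$.
Their neutral elements form a section $e$ over the two \textbf{axes}
$0\times G_2$ and $G_1\times0$. We write $b+g$ for the action of $G_3$, and
$b-b'\in G_3$ for the difference of two points of one fibre. A
\textbf{trivialization} is a biadditive section. For $g\in G_1$, the restriction
$\B_g$ of $\B$ to $\{g\}\times G_2$ is a commutative group, extension of $G_2$ by
$G_3$. If $P$ is a biextension of $(A_1,A_2)$ by $Y_3(1)$, we say that
$\iota_{3*}(\pi_1,\pi_2)^*P$ is \textbf{induced} by $P$.

Put $V_i=\li G_i$ and $U_i=\li Y_i(1)$. Over $\CC$, the \textbf{Hodge
realization} of $M_i$ is the lattice
\[H_i=\{(v,x)\in V_i\times X_i \mid \exp v=u_ix\},\]
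with projections $\alpha:H_i\rightarrow V_i$ and $\beta:H_i\rightarrow X_i$. Its
Hodge types lie in $\{-1,0\}^2$, and its filtrations are given by
\[\W_{-1}H_i=\Lambda_i:=\ker\beta,\qquad \W_{-2}H_i=\Lambda_i\cap U_i,\qquad
\F^0=\ker(\alpha:H_{i,\CC}\rightarrow V_i).\]
Here $\Lambda_i$ is identified with the kernel of $\exp:V_i\rightarrow G_i$. It
spans $V_i$, and $\W_{-2}H_i$ spans $U_i$. Maps defined on $H_i$ are extended by
linearity to $H_{i,\CC}$ without change of name.

We use the following classical facts, over an algebraically closed field of
characteristic 0.
\begin{enumerate}
\item[(F1)] A morphism of varieties between semi-abelian varieties which sends 0
to 0 is a homomorphism (\cite{Ro} Theorem 3).
\item[(F2)] A rational map from a smooth variety to an abelian variety is defined
everywhere (Weil, see~\cite{Mi} Theorem 3.1).
\item[(F3)] A $\GG_m$-torsor over $A_1\times A_2$ which is trivial on both axes
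is the pull-back of the Poincar\'e biextension by a homomorphism
$A_1\rightarrow A_2^*$ (\cite{Mu} \S8).
\item[(F4)] Homomorphisms between semi-abelian varieties do not change when the
algebraically closed base field is enlarged.
\item[(F5)] Over $\CC$, a holomorphic homomorphism of semi-abelian varieties is
algebraic if and only if it sends the maximal torus into the maximal torus (this
is the full faithfulness in~\cite{D} (10.1.3) for $X=0$).
\item[(F6)] Analytic and algebraic biextensions of two complex abelian varieties
by a torus form equivalent categories. This is G.A.G.A.~\cite{S}, since they are
given by line bundles on projective varieties and isomorphisms between such
bundles.
\end{enumerate}

\section{Biextensions of semi-abelian varieties}

In this section the base field is algebraically closed of characteristic 0, and
$\B$ is a biextension of $(G_1,G_2)$ by $G_3$.

\subsection{Rigidity}

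\begin{lem}\label{rigid}
If the torsor $\B$ has a section, the biextension $\B$ has exactly one
trivialization. Hence two biextensions with isomorphic torsors are isomorphic in
exactly one way.
\end{lem}

\begin{proof}
Let $s$ be a section. After adding to it a morphism of the form
$f_1(g_1)+f_2(g_2)$, we have $s=e$ on both axes. The morphism
\[G_1\times G_1\times G_2\longrightarrow G_3,\qquad
(g_1,g_1',g_2)\longmapsto s(g_1+g_1',g_2)-\big(s(g_1,g_2)+_1s(g_1',g_2)\big)\]
vanishes for $g_1=0$ and for $g_1'=0$. By (F1) it is a homomorphism, so it is
zero. Likewise $s$ is additive in $g_2$. The difference of two trivializations
vanishes on both axes, so it is zero by (F1) again. For the last assertion, apply
this to the difference of the two biextensions.
\end{proof}

\subsection{Reduction to abelian varieties and tori}

The next statement is proved over a general base in~\cite{B2} Theorem 2.5.2, and
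for $G_3=\GG_m$ it goes back to~\cite{SGA7} Expos\'e VIII 3. The torsion argument
which opens the proof is classical (cf.~\cite{Ra} Chapter XIII).

\begin{prop}\label{induced}
The biextension $\B$ is induced by a biextension $P$ of $(A_1,A_2)$ by $Y_3(1)$.
\end{prop}

\begin{proof}
\textbf{Step 1:} We show that $\overline\B=\pi_{3*}\B$ is trivial. At the generic
point of $G_1\times G_2$ the class of this $A_3$-torsor lies in a Galois
cohomology group, so it is killed by some $n\geq1$. Thus the torsor
$n\overline\B\cong(n,id)^*\overline\B$ has a section over a dense open set. On an
\'etale covering which trivializes the torsor this section extends by (F2), and
the extensions glue because they are unique. By Lemma~\ref{rigid} there is a
biadditive morphism $s:G_1\times G_2\rightarrow\overline\B$ lifting $(n,id)$. If
$a\in G_1$ and $na=0$, then $s(a,\cdot)-e$ is a homomorphism $G_2\rightarrow A_3$
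killed by $n$, hence zero. So $s$ is invariant under the kernel of the isogeny
$(n,id)$, and it descends to a trivialization of $\overline\B$.

The inverse image in $\B$ of this trivialization is a biextension by $Y_3(1)$
whose push-down is $\B$. As $Y_3(1)$ is a power of $\GG_m$, we may now assume
$G_3=\GG_m$.

\textbf{Step 2:} The variety $G_1\times G_2$ is open in a sum of line bundles
over the smooth variety $A_1\times A_2$. Hence the torsor $\B$ is the pull-back
of a $\GG_m$-torsor $L$ over $A_1\times A_2$. The restrictions of $L$ to
$A_1\times0$ and $0\times A_2$ become trivial on $G_1$ and $G_2$, because of the
section $e$. Dividing $L$ by their pull-backs to $A_1\times A_2$, we may
therefore assume that $L$ is trivial on both axes. By (F3) it underlies a
biextension $P$, which induces $\B$ by Lemma~\ref{rigid}.
\end{proof}

The trivialization of $\overline\B$ defines a morphism
\begin{equation}\label{p}
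p:\B\longrightarrow A_3,\qquad p(b+g)=p(b)+\pi_3(g),
\end{equation}
which is additive for both laws. It makes $\B$ a $Y_3(1)$-torsor over
$G_1\times G_2\times A_3$. In particular $\B$ is a smooth quasi-projective
variety and each $\B_g$ is semi-abelian.

\section{Biextensions and their realizations}

\subsection{The invariant of an analytic biextension}\label{sec:an}

Let $k=\CC$ and let $(\B,\Psi_1,\Psi_2,\lambda)$ be an \textbf{analytic
biextension} of $(M_1,M_2)$ by $M_3$, that is, Definition~\ref{def} with
holomorphic data. A \textbf{uniformization} of $\B$ is a holomorphic biadditive
map $s:V_1\times V_2\rightarrow\B$ lifting $\exp\times\exp$.

To construct one we borrow a group from~\cite{D} (10.2.7.4). Let $C$ be the space
of pairs $(g,r)$, where $g\in G_1$ and $r$ is a linear section of
$\li\B_g\rightarrow V_2$. The differentials of the homomorphisms
$+_1:\B_g\times_{G_2}\B_{g'}\rightarrow\B_{g+g'}$ make $C$ a commutative complex
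Lie group, with an exact sequence
\begin{equation}\label{C}
0\longrightarrow\Hom(V_2,V_3)\longrightarrow C\longrightarrow G_1
\longrightarrow0 .
\end{equation}
A linear section of $\li C\rightarrow V_1$ exponentiates to a homomorphism
$v\mapsto(\exp v,r_v)$ from $V_1$ to $C$. Then $s(v_1,v_2)=\exp(r_{v_1}(v_2))$,
computed in the group $\B_{\exp v_1}$, is a uniformization.

A holomorphic homomorphism from a vector space to $G_3$ is the exponential of a
unique linear map. So any uniformization $s$ determines biadditive maps
$\phi_1:H_1\times V_2\rightarrow V_3$ and $\phi_2:V_1\times H_2\rightarrow V_3$,
linear in the vector variable, such that
\begin{equation}\label{phi}
\begin{aligned}
\Psi_1(\beta t_1,\exp v_2)&=s(\alpha t_1,v_2)+\exp\phi_1(t_1,v_2),\\
\Psi_2(\exp v_1,\beta t_2)&=s(v_1,\alpha t_2)+\exp\phi_2(v_1,t_2).
\end{aligned}
\end{equation}
Condition~(\ref{compat}) says exactly that, for $t_i\in H_i$, the pair
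\begin{equation}\label{Phi}
\Phi(t_1,t_2)=\big(\phi_1(t_1,\alpha t_2)-\phi_2(\alpha t_1,t_2),\
\lambda(\beta t_1,\beta t_2)\big)
\end{equation}
belongs to $H_3$. Any other uniformization has the form $s+\exp c$ with
$c:V_1\times V_2\rightarrow V_3$ bilinear, and this change subtracts $c$ from both
$\phi_1$ and $\phi_2$. Thus $\Phi:H_1\otimes H_2\rightarrow H_3$ depends only on
the isomorphism class of the biextension. We call it the \textbf{invariant}. It
is additive for the Baer sum, since uniformizations can be added.

\begin{prop}\label{analytic}
The invariant is an isomorphism from the group of classes of analytic
biextensions of $(M_1,M_2)$ by $M_3$ onto the group of the homomorphisms
$\Phi:H_1\otimes H_2\rightarrow H_3$ such that
\begin{enumerate}
\item[$(a)$] $\Phi(\Lambda_1\otimes H_2+H_1\otimes\Lambda_2)\subseteq\Lambda_3$;
\item[$(b)$] $\Phi(\F^0\otimes\F^0)\subseteq\F^0$.
\end{enumerate}
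\end{prop}

\begin{proof}
Both conditions can be read off~(\ref{Phi}), since $\Lambda_i=\ker\beta$ and
$\F^0=\ker\alpha$.

Suppose that $\Phi=0$. Then $\lambda=0$, and the bilinear map
$\phi_1(t_1,\alpha t_2)=\phi_2(\alpha t_1,t_2)$ on $H_{1,\CC}\times H_{2,\CC}$
factors through a bilinear map $c$ on $V_1\times V_2$. Replacing $s$ by
$s+\exp c$ we get $\phi_1=\phi_2=0$. By~(\ref{phi}), $s$ takes its values in $e$
on $\Lambda_1\times V_2$ and on $V_1\times\Lambda_2$. So it descends to a
trivialization of $\B$, which restricts to $\Psi_1$ and $\Psi_2$.

Conversely let $\Phi$ satisfy $(a)$ and $(b)$. By $(a)$ it induces a map
$\lambda:X_1\otimes X_2\rightarrow X_3$. Choose a linear projection $f$ of
$H_{1,\CC}$ onto $\F^0$ and put
\[\phi_1(t_1,\alpha t_2)=\alpha\Phi(ft_1,t_2),\qquad
\phi_2(\alpha t_1,t_2)=\alpha\Phi(ft_1-t_1,t_2)\qquad(t_i\in H_{i,\CC}).\]
The first map is well defined by $(b)$, the second because $f-id$ kills $\F^0$,
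and~(\ref{Phi}) holds. By $(a)$, for $t_i\in H_i$ we have
\begin{equation}\label{comm}
\exp\phi_1(t_1,\alpha t_2)=\exp\phi_2(\alpha t_1,t_2)\qquad
\text{if }t_1\in\Lambda_1\text{ or }t_2\in\Lambda_2 .
\end{equation}
Let $\gamma_i\in\Lambda_i$ act on the trivial biextension
$V_1\times V_2\times G_3$, as in the theorem of Appell--Humbert, by
\begin{align*}
\gamma_1\cdot(v_1,v_2,g)&=(v_1+\gamma_1,\ v_2,\ g+\exp\phi_1(\gamma_1,v_2)),\\
\gamma_2\cdot(v_1,v_2,g)&=(v_1,\ v_2+\gamma_2,\ g+\exp\phi_2(v_1,\gamma_2)).
\end{align*}
These actions commute by~(\ref{comm}), and the quotient $\B$ is a $G_3$-torsor
over $G_1\times G_2$. Both partial laws pass to $\B$ because the $\phi_i$ are
biadditive. The class $s(v_1,v_2)$ of $(v_1,v_2,0)$ is a uniformization. Now
define $\Psi_1$ by~(\ref{phi}): its value is the class of
$(\alpha t_1,v_2,\exp\phi_1(t_1,v_2))$. Adding $\gamma_1$ to $t_1$ moves this
triple by the action of $\gamma_1$. Adding $\gamma_2$ to $v_2$ moves it by the
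action of $\gamma_2$, by~(\ref{comm}). So $\Psi_1$ is well defined and
biadditive, and similarly for $\Psi_2$. Condition~(\ref{compat}) holds because
$\Phi$ has values in $H_3$, and the invariant of this biextension is $\Phi$.
\end{proof}

\subsection{The Hodge realization}

Condition $(b)$ is the compatibility of $\Phi$ with the Hodge filtration, and
$(a)$ is its compatibility with $\W_{-1}$. Compatibility with $\W_{-2}$ and
$\W_{-3}$ amounts to the two further conditions
\begin{enumerate}
\item[$(c)$] the restriction of $\Phi$ to $\Lambda_1\otimes\Lambda_2$ comes from
a map $\overline\Phi:\Gr_{-1}^\W H_1\otimes\Gr_{-1}^\W H_2\rightarrow\W_{-2}H_3$;
\item[$(d)$] $\Phi(H_1\otimes\W_{-2}H_2+\W_{-2}H_1\otimes H_2)\subseteq\W_{-2}H_3$.
\end{enumerate}
They account for the algebraicity of $\B$ and of the $\Psi_i$ respectively.

\begin{lem}\label{alg}
Let $(\B,\Psi_1,\Psi_2,\lambda)$ be an analytic biextension in which $\B$ is
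induced by an algebraic biextension $P$. Its invariant $\Phi$ satisfies $(c)$,
and $\overline\Phi$ is the invariant of $P$. Moreover $\Psi_1$ and $\Psi_2$ are
algebraic if and only if $\Phi$ satisfies $(d)$.
\end{lem}

\begin{proof}
Take for $s$ the uniformization induced by one of $P$. For $\gamma_i\in\Lambda_i$,
formulas~(\ref{phi}) read $\exp\phi_1(\gamma_1,v_2)=e-s(\gamma_1,v_2)$ and
$\exp\phi_2(v_1,\gamma_2)=e-s(v_1,\gamma_2)$. The right-hand sides can be computed
in $P$, which proves the first assertion.

The section $e$ of $P$ over $A_1\times0$ gives an algebraic trivialization $j$ of
$\B$ over $G_1\times Y_2(1)$, and $s(v_1,y)=j(\exp v_1,\exp y)$ for $y\in U_2$.
For $y\in\W_{-2}H_2$ we deduce $\phi_2(v_1,y)=0$, and so
$\Phi(t_1,y)=\phi_1(t_1,y)$ in $\Lambda_3$.

Fix $t_1\in H_1$ and put $x=\beta t_1$. By (F5) the homomorphism
$\Psi_1(x,\cdot):G_2\rightarrow\B_{u_1x}$ is algebraic if and only if its
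restriction to $Y_2(1)$ is, that is, if and only if
\[\Psi_1(x,\cdot)-j(u_1x,\cdot):Y_2(1)\longrightarrow G_3\]
is algebraic. The differential of this homomorphism is $\phi_1(t_1,\cdot)$, so by
(F5) the condition is $\phi_1(t_1,U_2)\subseteq U_3$. Since $\W_{-2}H_2$ spans
$U_2$, this means $\Phi(t_1,\W_{-2}H_2)\subseteq\Lambda_3\cap U_3=\W_{-2}H_3$.
The argument for $\Psi_2$ is symmetric.
\end{proof}

\begin{thm}\label{hodge}
For 1-motives $M_1,M_2,M_3$ over $\CC$, the invariant is an isomorphism
\[\Biext^1(M_1,M_2;M_3)\cong
\Hom_{\MHS}\big(\T_\h(M_1)\otimes\T_\h(M_2),\T_\h(M_3)\big).\]
\end{thm}

\begin{proof}
In an algebraic biextension, $\B$ is induced by some $P$
(Proposition~\ref{induced}). By Proposition~\ref{analytic} and Lemma~\ref{alg}
the invariant $\Phi$ satisfies $(a)$--$(d)$, so it is a morphism of mixed Hodge
structures.

Suppose that $\Phi=0$. Then $\lambda=0$ and $\overline\Phi=0$, so $P$ is trivial
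by Proposition~\ref{analytic} and (F6). Hence $\B$ has an algebraic
trivialization; let $s$ be its composite with $\exp\times\exp$. Then $\phi_2$
vanishes on $V_1\times\Lambda_2$, so $\phi_1$ vanishes on $H_1\times\Lambda_2$
by~(\ref{Phi}). As $\Lambda_2$ spans $V_2$ we get $\phi_1=0$, and likewise
$\phi_2=0$. Thus the trivialization restricts to $\Psi_1$ and $\Psi_2$, which
proves injectivity.

Now let $\Phi$ be a morphism of mixed Hodge structures. By
Proposition~\ref{analytic} it is the invariant of an analytic biextension
$(\B,\Psi_1,\Psi_2,\lambda)$, and the morphism of Hodge structures
$\overline\Phi$ is the invariant of a biextension $P$ of $(A_1,A_2)$ by $Y_3(1)$.
By (F6), $P$ is algebraic. As biextensions of $(G_1,G_2)$ by $G_3$, both $\B$ and
the one induced by $P$ have the invariant $\Phi|_{\Lambda_1\otimes\Lambda_2}$. So
we may identify them, by Proposition~\ref{analytic} for the 1-motives
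$[0\rightarrow G_i]$. Then $\Psi_1$ and $\Psi_2$ are algebraic by
Lemma~\ref{alg}.
\end{proof}

\subsection{The $\ell$-adic realization}

In this subsection and the next one, $k$ is algebraically closed and embeddable
in $\CC$, and $(\B,\Psi_1,\Psi_2,\lambda)$ is a biextension over $k$. For each
embedding $\sigma:k\rightarrow\CC$ let $\Phi_\sigma$ be the invariant of the
complex biextension obtained by extension of scalars. When $\sigma$ is fixed we
use the notation of~\ref{sec:an} for this complex biextension.

Recall from~\cite{D} (10.1.5) and (10.1.6) that $\T_\ell(M_i)$ is the projective
limit, over the powers $n$ of $\ell$, of the groups
\[\T_{\ZZ/n\ZZ}(M_i)=\{(x,g)\in X_i\times G_i(k)\mid u_ix=ng\}\big/
\{(nx,u_ix)\mid x\in X_i\},\]
and that the comparison isomorphism $H_i/nH_i\cong\T_{\ZZ/n\ZZ}(M_i)$ sends $t$
to $(\beta t,\exp(\alpha t/n))$. The formula in the next proof is that
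of~\cite{D} (10.2.5) and~\cite{B1} Proposition 4.2.1.

\begin{prop}\label{ladic}
The map $\Phi_\ell:\T_\ell(M_1)\otimes\T_\ell(M_2)\rightarrow\T_\ell(M_3)$ which
corresponds to $\Phi_\sigma\otimes\ZZ_\ell$ does not depend on $\sigma$.
\end{prop}

\begin{proof}
Let $u_ix_i=ng_i$ for $i=1,2$. Choose $b\in\B$ above $(g_1,g_2)$ and let $[n]_ib$
be its $n$-th multiple for $+_i$. The pair
\[\Big(\lambda(x_1,x_2),\
\big(\Psi_1(x_1,g_2)-[n]_1b\big)-\big(\Psi_2(g_1,x_2)-[n]_2b\big)\Big)\]
is independent of $b$, and no embedding occurs in it. Given $\sigma$, write
$g_i=\exp(v_i/n)$, so that $t_i=(v_i,x_i)\in H_i$, and take $b=s(v_1/n,v_2/n)$.
By~(\ref{phi}) the pair equals $(\beta t,\exp(\alpha t/n))$ with
$t=\Phi_\sigma(t_1,t_2)$.
\end{proof}

\subsection{The De Rham realization}

Recall from~\cite{D} (10.1.7) and (10.1.8) the universal vectorial extension
$[u_i^\natural:X_i\rightarrow G_i^\natural]$. It has a unique morphism over $M_i$
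to any extension of $M_i$ by a vector group. The De Rham realization is
$D_i=\li G_i^\natural$; it comes with projections $\alpha:D_i\rightarrow V_i$ and
$\beta:D_i\rightarrow X_i\otimes k$. The comparison isomorphism
$D_i\otimes_\sigma\CC\cong H_{i,\CC}$ is functorial, respects $\alpha$, $\beta$
and the filtrations, and satisfies $\exp t=u_i^\natural(\beta t)$ for $t\in H_i$.

\begin{prop}\label{dr}
There is a $k$-linear map $\Phi_\dR:D_1\otimes D_2\rightarrow D_3$ which
corresponds to $\Phi_\sigma\otimes\CC$ for every $\sigma$.
\end{prop}

\begin{proof}
The map $D_3\rightarrow V_3\times(D_3/\W_{-2})$ is injective, because
$\F^0\cap\W_{-2}=0$. So it is enough to show that, for $t_i\in D_i$, the two
images of $\Phi_\sigma(t_1,t_2)$ are $k$-rational and independent of $\sigma$.

\textbf{Step 1:} The image in $V_3$. The extension $C$ of~(\ref{C}) is now an
algebraic group over $k$, and $x\mapsto(u_1x,d\Psi_1(x,\cdot))$ lifts $u_1$ to
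$C$. Hence there is a homomorphism $\rho:G_1^\natural\rightarrow C$ over $G_1$
which carries $u_1^\natural$ to this lifting. For every $\sigma$ and every
$t\in H_{1,\CC}$ we have
\begin{equation}\label{rho}
\rho(\exp t)=\Big(\exp\alpha t,\
d\big(s(\alpha t,\cdot)+\exp\phi_1(t,\cdot)\big)\Big).
\end{equation}
Indeed both sides are holomorphic homomorphisms lifting $\exp\circ\,\alpha$, so
they differ by a linear map $H_{1,\CC}\rightarrow\Hom(V_2,V_3)_\CC$, and this map
vanishes on $H_1$ by~(\ref{phi}).

Let $R=k[\eps_1,\eps_2]/(\eps_1^2,\eps_2^2)$ and view $t_1\in D_1$ as a point of
$G_1^\natural(k[\eps_1])$. The linear section given by $\rho(t_1)$ sends
$\alpha t_2$ to a tangent vector defined over $k[\eps_1]$, that is, to a point
$b_1\in\B(R)$ above $(\eps_1\alpha t_1,\eps_2\alpha t_2)$. Exchanging the indices
gives a second point $b_2$ of the same fibre. By~(\ref{rho}) and its symmetric
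counterpart, after extension of scalars by any $\sigma$ we have
\begin{align*}
b_1&=s(\eps_1\alpha t_1,\eps_2\alpha t_2)
+\exp\big(\eps_1\eps_2\,\phi_1(t_1,\alpha t_2)\big),\\
b_2&=s(\eps_1\alpha t_1,\eps_2\alpha t_2)
+\exp\big(\eps_1\eps_2\,\phi_2(\alpha t_1,t_2)\big).
\end{align*}
So $b_1-b_2$, which was defined without $\sigma$, lies in
$\ker\big(G_3(R)\rightarrow G_3(R/\eps_1\eps_2)\big)=V_3$ and equals
$\alpha\Phi_\sigma(t_1,t_2)$.

\textbf{Step 2:} The image in $D_3/\W_{-2}$. Consider the 1-motive
\[N=[X_1\otimes X_2\longrightarrow(X_1\otimes G_2)\times(G_1\otimes X_2)]\]
with structural map $(id\otimes u_2,u_1\otimes id)$ (compare~\cite{B1} 2.2). It
is the fibred product of $X_1\otimes M_2$ and $M_1\otimes X_2$ over
$[X_1\otimes X_2\rightarrow0]$. The same holds for its Hodge realization and
hence, by comparison, for its De Rham realization. So
$q(t_1,t_2)=(\beta t_1\otimes t_2,\,t_1\otimes\beta t_2)$ defines compatible maps
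$H_1\otimes H_2\rightarrow\T_\h(N)$ and $D_1\otimes D_2\rightarrow\T_\dR(N)$.
By~(\ref{compat}) and~(\ref{p}),
\[m=(\lambda,\ p\Psi_1-p\Psi_2):N\longrightarrow[X_3\rightarrow A_3]=M_3/\W_{-2}\]
is a morphism of 1-motives over $k$. Given $\sigma$, write $p\circ s=\exp c$ with
$c$ bilinear. By~(\ref{phi}) the differentials of $p\Psi_1(\beta t_1,\cdot)$ and
$p\Psi_2(\cdot,\beta t_2)$, for $t_i\in H_i$, are
$c(\alpha t_1,\cdot)+\phi_1(t_1,\cdot)$ and
$c(\cdot,\alpha t_2)+\phi_2(\cdot,t_2)$ modulo $U_3$. In $\T_\h(m)\circ q$ the two
terms in $c$ cancel, and what remains is $\Phi_\sigma$ modulo $\W_{-2}$. For
$t_i\in D_i$ the required image is therefore $\T_\dR(m)\,q(t_1,t_2)$.
\end{proof}

\subsection{The category of mixed realizations}

Let $k$ be any field embeddable in $\CC$. In the category $\MR(k)$ of mixed
realizations with integral structure (\cite{J} I 2.1 and~\cite{B1} 4.5), a
morphism $\T(M_1)\otimes\T(M_2)\rightarrow\T(M_3)$ is a family made of
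\begin{itemize}
\item a morphism $f_\sigma$ of rational mixed Hodge structures for each
$\sigma:k\rightarrow\CC$,
\item a $k$-linear map $f_\dR$ of the De Rham realizations,
\item a $\gal$-equivariant $\QQ_\ell$-linear map $f_\ell$ for each prime $\ell$,
\end{itemize}
which correspond to each other under all the comparison isomorphisms. The maps
$f_\dR$ and $f_\ell$ then respect the filtrations, and a single $f_\sigma$
determines the family. We call the morphism \textbf{integral} if the $f_\sigma$
respect the lattices. This can be tested on the $f_\ell$, and hence on a single
$f_\sigma$. So every morphism becomes integral after multiplication by a positive
integer.

\begin{thm}\label{real}
For 1-motives $M_1,M_2,M_3$ over $k$, the invariant identifies
$\Biext^1(M_1,M_2;M_3)$ with the group of integral morphisms
$\T(M_1)\otimes\T(M_2)\rightarrow\T(M_3)$. In particular
\[\Biext^1(M_1,M_2;M_3)\otimes\QQ\cong
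\Hom_{\MR(k)}\big(\T(M_1)\otimes\T(M_2),\T(M_3)\big).\]
\end{thm}

\begin{proof}
\textbf{Step 1:} Assume $k=\ok$. By Theorem~\ref{hodge} and
Propositions~\ref{ladic} and~\ref{dr}, a biextension defines an integral morphism
$(\Phi_\sigma,\Phi_\dR,\Phi_\ell)$. Fix $\sigma$ and view $k$ as a subfield of
$\CC$. Since a morphism is determined by $f_\sigma$, Theorem~\ref{hodge} reduces
us to showing that $\Biext^1(M_1,M_2;M_3)$ is the same over $k$ and over $\CC$.

A trivialization over $\CC$ of a biextension defined over $k$ is unique by
Lemma~\ref{rigid}. It is thus invariant under $\mathrm{Aut}(\CC/k)$, hence defined
over $k$. This gives injectivity. Now let $(\B,\Psi_1,\Psi_2,\lambda)$ be defined
over $\CC$. By the proof of Proposition~\ref{induced}, $\B$ is obtained from the
Poincar\'e biextension by means of homomorphisms $A_1\rightarrow A_2^*$, so it
comes from $k$ by (F4). The $\Psi_1(x_1,\cdot)$ and $\Psi_2(\cdot,x_2)$ are then
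homomorphisms between semi-abelian varieties defined over $k$, and they too come
from $k$ by (F4).

\textbf{Step 2:} For general $k$, the isomorphism of Step 1 over $\ok$ involves
no choice, so it commutes with $\gal$. We take invariants on both sides. A
morphism over $\ok$ is invariant exactly when $f_\dR$ is defined over $k$, the
$f_\ell$ are equivariant and $f_\sigma$ depends only on $\sigma|_k$, that is, when
it is a morphism of $\MR(k)$. A biextension over $\ok$ is defined over a finite
Galois extension of $k$. If its class is invariant, the isomorphisms with its
conjugates are unique by Lemma~\ref{rigid}. They are therefore defined over this
extension and form a descent datum, which is the only one. By Galois descent the
class comes from a unique class over $k$.
\end{proof}

\section{Morphisms with more than two arguments}

\subsection{Reduction to bilinear morphisms}

Let $k=\CC$. Up to isogeny, a tensor product of 1-motives related to biextensions
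is studied in~\cite{BK}. Over $\CC$ an integral one follows from
Theorem~\ref{hodge}.

\begin{cor}
The functor $M\mapsto\Biext^1(M_1,M_2;M)$ is represented by a 1-motive
$M_1\boxtimes M_2$. Put $N_1=M_1$ and $N_i=N_{i-1}\boxtimes M_i$. For $n\geq2$,
\[\Hom_{\MHS}\big(\otimes_{i=1}^n\T_\h(M_i),\T_\h(M)\big)\cong
\Biext^1(N_{n-1},M_n;M).\]
\end{cor}

\begin{proof}
Among the torsion-free quotients of the mixed Hodge structure $H_1\otimes H_2$
with types in $\{-1,0\}^2$ there is a largest one, $Q$, because their kernels are
saturated and stable under intersection. As a quotient of
$\Gr_{-1}^\W(H_1\otimes H_2)$, the Hodge structure $\Gr_{-1}^\W Q$ is polarizable.
So $Q$ is the Hodge realization of a 1-motive $M_1\boxtimes M_2$ (\cite{D}
(10.1.3)). The types $(a,b)$ of $H_1\otimes H_2$ satisfy $a,b\leq0$. Hence every
morphism from $H_1\otimes H_2$ to a torsion-free mixed Hodge structure whose types
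satisfy $a,b\geq-1$ factors through $Q$. Taking $\T_\h(M)$ as target, we get the
first assertion from Theorem~\ref{hodge}. Taking
$\uHom(H_3\otimes\dots\otimes H_n,\T_\h(M))$, we get the second by induction
on $n$.
\end{proof}

\begin{rem}
Under hypotheses on a conjectural tensor product, \cite{B1} Theorem 3.1.4
describes multilinear morphisms differently, as sums of biextensions of the pairs
$(M_i,M_j)$ by copies of $M$. We do not claim that description, since it fails
for Hodge structures. Let $M_1,M_2,M_3$ be the 1-motives $[\ZZ\rightarrow\GG_m]$
defined by 2, 3 and 5, and let $M=[\ZZ\rightarrow\GG_m^3]$ be defined by
$(2,3,5)$. Then $\T_\h(M)=(H_1\otimes H_2\otimes H_3)/\W_{-3}$, so there is a
non-zero trilinear morphism. But $M_1\boxtimes M_2=[\ZZ\rightarrow\GG_m^2]$ is
defined by $(2,3)$, and it has no non-zero morphism to $M$ because 2, 3 and 5 are
multiplicatively independent. The same holds for the other two pairs.
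\end{rem}

\end{document}
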